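# A short proof of the Angst–Poly theorem on random nodal volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angst and Poly proved that the nodal volume of a nondegenerate stationary $C^2$ Gaussian field, on a torus or a box of dimension $d\ge3$, lies in the Malliavin space $\mathbb D^{1,p}$ for $p<(d+1)/3$. They also proved that its law is not singular unless it is constant. We deduce both statements from one deterministic inequality, $V(u)-V(v)\le M(u)\|u-v\|_\infty$, which follows from the divergence theorem. No derivative of the nodal volume is computed. The same proof covers $d=2$, does not use stationarity, and gives a larger range of $p$.

## 1. Introduction

Let $d\ge2$, and let $A$ be the torus $\mathbb T^d$ or a box $\prod_{i=1}^d[a_i,b_i]$. For a box, $C^2(A)$ consists of the restrictions of $C^2$ functions on $\mathbb R^d$. The nodal volume of $u\in C^2(A)$ is
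$$V(u)=\mathcal H^{d-1}(\{x\in A:u(x)=0\}).$$

Let $f$ be a Gaussian field with paths in $C^2(A)$, and put $\sigma^2=\sup_A\operatorname{Var}f(x)$. The Gram–Schmidt procedure gives independent standard Gaussian variables $\xi_1,\xi_2,\dots$ such that, for $x$ in a countable dense subset of $A$,
$$f(x)=\mathbb Ef(x)+\sum_i e_i(x)\xi_i,\qquad \sum_i e_i(x)^2\le\sigma^2. \tag{1}$$
Each sum is finite, and we allow $e_i\equiv0$. We regard $f=f_\xi$ as a function of $\xi\in\mathbb R^{\mathbb N}$.

As usual, $\mathbb D^{1,p}\subset L^p$ is the completion of the smooth cylindrical functions $F(\xi_1,\dots,\xi_n)$ for the norm
$$\|F\|_{1,p}=\big(\mathbb E|F|^p+\mathbb E|\nabla F|^p\big)^{1/p}.$$
This is the space used in [1].

**Theorem 1.** *Let $d\ge2$, and suppose that $(f(x),\nabla f(x))$ has a density for every $x\in A$. Then:*

*(i) $V(f)\in\mathbb D^{1,p}$ for $1\le p<(d+2)/3$.*

*(ii) If $V(f)$ is not almost surely constant, its law has a nonzero absolutely continuous component.*

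### Previous results

Angst and Poly [1, Theorems 1 and 2] proved this for stationary fields, with $d\ge3$ and $p<(d+1)/3$. They write $V(f)$ as the integral of an explicit function of $(f,\nabla f,\nabla^2f)$. This takes repeated integration by parts, a cancellation of third derivatives, and an approximation of $C^2$ functions by $C^3$ functions. They then differentiate the formula with Malliavin chain rules and apply the Bouleau–Hirsch criterion. The box requires a further computation on its faces.

Jubin [2] derived such formulas on Riemannian manifolds from the divergence theorem and Bochner's identity. His extension of the theorem keeps the probabilistic part of [1].

Peccati and Stecconi [3] gave a different proof, on compact manifolds and without stationarity. They obtain (ii) for $d\ge2$, membership in $\mathbb D^{1,1}$ for $d=2,3$, and membership in $\mathbb D^{1,2}$ for $d\ge4$. They also obtain $\mathbb D^{1,2}$ for $d=3$ under an extra nondegeneracy assumption, and show that it can fail for $d=2$. Their proof uses the first variation of volume, Morse theory, two-point Kac–Rice estimates, and the characterization of $\mathbb D^{1,p}$ by ray absolute continuity.

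### What is new

Our proof rests on the one-sided Lipschitz bound of Proposition 2. Its constant depends on only one of the two functions, and the two nodal sets need not be close or have the same topology. We therefore need neither a differentiable formula for $V$ nor an analysis of what happens when the topology changes. The torus and the box are treated together, and (ii) uses no Malliavin calculus.

Sections 2–4 contain the whole proof. Apart from basic real and functional analysis, they use only the divergence theorem, martingale convergence, and Fernique's theorem, in the form that $\|f\|_{C^2(A)}$ has finite moments of all orders [7].

Section 5 is not needed for Theorem 1. It extends (i) to $p<(d+1)/2$. It also reproves an addition made in the journal version of [1]: for centred stationary fields, $V(f)$ is never constant. We do not treat curved manifolds or the endpoint $p=2$, $d=3$.

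### Sources of the ideas

Extending the unit normal by a regularized gradient, and bounding negative moments of the denominator, come from [1]. Beliaev and Hegde [4] used the divergence theorem to compare the nodal volumes of two coupled fields, in expectation and in terms of their $C^2$ distance. Step 1 of Proposition 2 is the classical calibration argument from minimal surface theory. Deducing Sobolev regularity from a pointwise inequality is an idea of Hajłasz [5].

## 2. A deterministic inequality

A *cell* is either $A$ or one of its closed $(d-1)$-dimensional faces. The torus has no faces. Integrals over a cell or its boundary are taken with respect to Hausdorff measure of the corresponding dimension.

For $u\in C^2(A)$ and a cell $S$, let $\nabla_Su$ be the gradient of $u|_S$, and put
$$\rho_S=\big(u^2+|\nabla_Su|^4\big)^{1/4},\qquad \Lambda=1+\sup_A\|\nabla^2u\|_{\rm op}.$$
Call $u$ *regular* if $\rho_S>0$ on $S$ for every cell $S$. The zero set of a regular function is a $C^2$ hypersurface of finite volume, and it meets $\partial A$ in an $\mathcal H^{d-1}$-null set.

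**Proposition 2.** *If $u$ and $v$ are regular, then*
$$V(u)-V(v)\le M(u)\,\|u-v\|_\infty, \tag{2}$$
*where, with $\Lambda$ and $\rho_S$ computed from $u$,*
$$M(u)=(d+4)^2\Lambda^2\Big[\int_A\rho_A^{-3}+\sum_{Q\text{ face}}\Big(\int_Q\rho_Q^{-2}+\int_{\partial Q}\rho_Q^{-1}\Big)\Big].$$

*Proof.* Work on a cell $S$ and drop the subscript. We have $|u|\le\rho^2$ and $|\nabla u|\le\rho$. Since
$$4\rho^3\nabla\rho=2u\nabla u+4|\nabla u|^2\,\nabla^2u\,\nabla u,$$
it follows that $|\nabla\rho|\le\Lambda$. Hence the $C^1$ vector fields $X_j=\rho^{-j}\nabla u$, for $j=1,2,3$, satisfy
$$|X_j|\le\rho^{1-j},\qquad |\operatorname{div}X_j|\le(d+j)\Lambda\rho^{-j}. \tag{3}$$
Put $t=\|u-v\|_\infty$ and $E=\{x\in A:|u(x)|\le t\}$. We may assume $t>0$.

*Step 1: compare two fluxes.* Take $S=A$, and let $n$ be the outer normal of $A$. For a regular function $w$, the flux of $X_1$ through the zero set of $w$ is
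$$\Phi(w):=\int_{\{w=0\}}X_1\cdot\frac{\nabla w}{|\nabla w|}
=\int_{\{w<0\}}\operatorname{div}X_1-\int_{\partial A\cap\{w<0\}}X_1\cdot n.$$
The equality is the divergence theorem on $\{w<0\}\cap\operatorname{int}A$. It applies because the boundary of this set has finite area and is $C^1$ outside a closed $\mathcal H^{d-1}$-null set [6, §9.3].

Since $|X_1|\le1$, we have $\Phi(v)\le V(v)$. Since $X_1=\nabla u/|\nabla u|$ on $\{u=0\}$, we have $\Phi(u)=V(u)$. The sets $\{u<0\}$ and $\{v<0\}$ coincide outside $E$. Therefore (3) gives
$$V(u)-V(v)\le\Phi(u)-\Phi(v)\le(d+1)\Lambda\int_E\rho_A^{-1}+\sum_{Q\text{ face}}\mathcal H^{d-1}(Q\cap E). \tag{4}$$

*Step 2: the right side of (4) is $O(t)$.* Let $S$ be any cell and let $a\in\{0,1\}$. The truncation $u_t=\max(-t,\min(u,t))$ is Lipschitz, with $|u_t|\le t$ and $\nabla u_t=\mathbf 1_E\nabla u$ almost everywhere on $S$. From $\rho^2\le|u|+|\nabla u|^2$ we get
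$$\mathbf 1_E\,\rho^{-a}\le t\rho^{-a-2}+\nabla u_t\cdot X_{a+2}\qquad\text{a.e. on }S.$$
Integrate over $S$, integrate the last term by parts, and use (3). This gives
$$\int_{S\cap E}\rho_S^{-a}\le t\Big[(d+4)\Lambda\int_S\rho_S^{-a-2}+\int_{\partial S}\rho_S^{-a-1}\Big]. \tag{5}$$

Insert (5) into (4), with $a=1$ for $S=A$ and $a=0$ for the faces. Since $\rho_A\ge\rho_Q$ on each face $Q$, we obtain (2). ∎

The regular functions form an open subset of $C^2(A)$, on which $M$ is locally bounded. By (2), $V$ is continuous there, and in particular measurable.

## 3. Moments of the constant

**Lemma 3.** *Under the hypothesis of Theorem 1, $f$ is almost surely regular, and $M(f),V(f)\in L^p$ for $1\le p<(d+2)/3$.*

*Proof.* Compute $\rho_S$ and $\Lambda$ from $f$. The covariance matrix of $(f(x),\nabla f(x))$ is continuous in $x$ and positive definite, so it is uniformly positive definite on $A$. On a cell $S$ of dimension $k$, the densities of $(f(x),\nabla_Sf(x))$ are therefore uniformly bounded. Thus
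$$\mathbb P(\rho_S(x)\le r)\le\mathbb P\big(|f(x)|\le r^2,\ |\nabla_Sf(x)|\le r\big)\le Cr^{k+2}, \tag{6}$$
and consequently
$$\sup_{x\in S}\mathbb E\,\rho_S(x)^{-q}<\infty\qquad\text{for }0<q<k+2. \tag{7}$$

In particular, $\int_S\rho_S^{-k}<\infty$ almost surely. If $\rho_S(x_0)=0$ at some $x_0\in S$, Taylor's formula gives $\rho_S(x)=O(|x-x_0|)$, and this integral diverges. So $f$ is almost surely regular.

By (7) and Minkowski's inequality, $\int_A\rho_A^{-3}$ belongs to $L^p$ when $3p<d+2$. The face terms of $M(f)$ belong to $L^p$ when $2p<d+1$, which is a weaker condition. Since $\Lambda$ has all moments and the condition on $p$ is open, Hölder's inequality gives $M(f)\in L^p$.

Finally, (2) with $v\equiv1$ gives $V(f)\le M(f)\|f-1\|_\infty$. So $V(f)\in L^p$ in the same way. ∎

## 4. Proof of the theorem

**Lemma 4.** *Equip $\mathbb R^{\mathbb N}$ with the standard Gaussian measure. Let $1<p<\infty$ and $F,G\in L^p$, with $G\ge0$. Suppose there is a set $\Omega_0$ of full measure such that*
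$$F(\xi)-F(\xi')\le G(\xi)\,|\xi-\xi'|_{\ell^2} \tag{8}$$
*whenever $\xi,\xi'\in\Omega_0$ differ in finitely many coordinates. Then $F\in\mathbb D^{1,p}$. If the law of $F$ is singular, then $F$ is almost surely constant.*

*Proof. Step 1: finite dimension.* Suppose first that $F,G\in L^1_{\rm loc}(\mathbb R^n)$ satisfy (8) for all points $\xi,\xi'$ outside a null set. We claim that
$$F\in W^{1,1}_{\rm loc}(\mathbb R^n)\qquad\text{and}\qquad|\nabla F|\le G\ \text{ a.e.} \tag{9}$$

For a unit vector $e$ and $s>0$, we have $s^{-1}\big(F-F(\cdot\pm se)\big)\le G$ almost everywhere. Letting $s\to0$ shows that the two distributions $G\pm\partial_eF$ are nonnegative, and hence are measures. Their sum is the function $2G$, so both are absolutely continuous. Thus $\partial_eF$ is a function and $|\partial_eF|\le G$. Taking $e$ in a countable dense set of directions proves (9).

*Step 2: membership in $\mathbb D^{1,p}$.* Let $F_n$ and $G_n$ be the conditional expectations of $F$ and $G$ given $\xi_1,\dots,\xi_n$. Apply (8) to two points whose coordinates agree after the $n$th, and integrate over those common coordinates. By Fubini's theorem, $F_n$ and $G_n$ satisfy the hypothesis of Step 1. Hence $|\nabla F_n|\le G_n$.

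Cutting off and mollifying in $\mathbb R^n$ shows that $F_n\in\mathbb D^{1,p}$, with
$$\|F_n\|_{1,p}^p\le\mathbb E|F|^p+\mathbb E\,G^p.$$
The space $\mathbb D^{1,p}$ is reflexive, being a closed subspace of $L^p\times L^p(\ell^2)$. So a subsequence of $(F_n)$ converges weakly in $\mathbb D^{1,p}$. Its limit is $F$, because $F_n\to F$ in $L^p$ by martingale convergence.

*Step 3: singular laws.* Suppose that $F\in N$ almost surely, where $N\subset\mathbb R$ is a Borel set of Lebesgue measure zero. Fix $i$. By Fubini's theorem and (9) with $n=1$, on almost every line in the $i$th coordinate direction, $F$ agrees almost everywhere with a locally absolutely continuous function $h$. Moreover, $h(s)\in N$ for almost every $s$.

Absolutely continuous functions map null sets to null sets. Hence the interval $h(\mathbb R)$ has measure zero, and $h$ is constant.

So $F$ is unchanged, almost surely, when any one coordinate is integrated out. Integrating out the first $n$ coordinates shows that $F$ is independent of $(\xi_1,\dots,\xi_n)$. Thus $F_n=\mathbb EF$ for all $n$, and $F=\lim F_n$ is constant. ∎

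**Proof of Theorem 1.** Let $1<p<(d+2)/3$. Such $p$ exist because $d\ge2$. Let $\Omega_0$ be the set of $\xi$ for which $f_\xi$ is a regular $C^2$ function. It has full measure by Lemma 3.

If $\xi,\xi'\in\Omega_0$ differ in finitely many coordinates, then (1), the Cauchy–Schwarz inequality and continuity give
$$\|f_\xi-f_{\xi'}\|_\infty\le\sigma\,|\xi-\xi'|_{\ell^2}.$$
By Proposition 2, inequality (8) holds with $F=V(f)$ and $G=\sigma M(f)$. Both belong to $L^p$ by Lemma 3. Lemma 4 now gives (i) and (ii). The case $p=1$ follows from $\mathbb D^{1,p}\subset\mathbb D^{1,1}$. ∎

## 5. Two complements

We keep the hypothesis of Theorem 1, and write $|B|$ for the Lebesgue measure of a set $B$.

**Proposition 5.** *$V(f)\in\mathbb D^{1,p}$ for $1\le p<(d+1)/2$.*

*Proof.* The proof of Lemma 3 already controls the face terms of $M(f)$ in this range. It suffices to show that $\int_A\rho_A^{-3}\in L^p$ for $1<p<(d+1)/2$.

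Let $m(r)=|\{\rho_A\le r\}|$. By (6), $\|m(r)\|_1\le Cr^{d+2}$. We claim that also
$$\|m(r)\|_{d+1}\le C_s\,r^{2s}\qquad\text{for }0<s<1. \tag{10}$$

Fix $z\in A$ and put $J=(J_0,\dots,J_d)=(f(z),\nabla f(z))$. Gaussian regression gives
$$f=g+\sum_{j=0}^dJ_jc_j,$$
where $g$ is independent of $J$ and the $c_j$ are deterministic $C^1$ functions. The vectors $(c_j(z),\nabla c_j(z))$ form the standard basis of $\mathbb R^{d+1}$. So on a small neighbourhood $U$ of $z$ in $A$, we have $c_0\ge1/2$ and the map $y=(c_1,\dots,c_d)/c_0$ is bi-Lipschitz.

For $x_0,\dots,x_d\in U$, put $w_i=y(x_i)-y(x_0)$ and $D=|\det(w_1,\dots,w_d)|$. Then $|\det(c_j(x_i))|\ge2^{-d-1}D$. Conditioning on $g$ and using the bounded density of $J$, we get
$$\mathbb P\big(|f(x_i)|\le r^2\text{ for }0\le i\le d\big)\le\min\big(1,Cr^{2d+2}/D\big)\le\big(Cr^{2d+2}/D\big)^s.$$

The function $D^{-s}$ is integrable on $U^{d+1}$. To see this, write
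$$D=\prod_{i=1}^d\operatorname{dist}\big(w_i,\operatorname{span}(w_1,\dots,w_{i-1})\big)$$
and integrate successively in $w_d,\dots,w_1$ over a ball, using $s<1$. It follows that
$$\mathbb E\,\big|U\cap\{|f|\le r^2\}\big|^{d+1}\le C_s\,r^{2s(d+1)}.$$
Finitely many such neighbourhoods cover $A$, and $\{\rho_A\le r\}\subset\{|f|\le r^2\}$. This proves (10).

Define $\theta\in(0,1)$ by $1/p=\theta+(1-\theta)/(d+1)$. The condition $p<(d+1)/2$ means that $d\theta>1$. Hölder's inequality gives
$$\|m(r)\|_p\le Cr^\beta,\qquad \beta=(d+2)\theta+2s(1-\theta).$$
As $s\to1$, we have $\beta\to2+d\theta>3$. Choose $s$ with $\beta>3$. By Minkowski's inequality,
$$\int_A\rho_A^{-3}\le|A|+3\int_0^1m(r)\,r^{-4}\,dr\in L^p.\qquad∎$$

The next statement, and the use of the spectral support to prove it, are from the journal version of [1].

**Proposition 6.** *If $f$ is also centred and stationary (on $\mathbb T^d$, or on $\mathbb R^d$ in the case of a box), then $V(f)$ is not almost surely constant.*

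*Proof.* Normalize $f$ to have variance one, and let $\mu$ be its spectral measure. Suppose that $V(f)=c$ almost surely. By continuity, $V(u)=c$ for every regular $u$ in the support of the law of $f$ in $C^2(A)$. This support is the closure of the Cameron–Martin space [7].

Let $k\in\operatorname{supp}\mu$. The support contains every plane wave $\cos(k\cdot x+\theta)$. Indeed, this wave is the limit of the Cameron–Martin functions
$$x\mapsto\mu(B)^{-1}\int_B\cos(\lambda\cdot x+\theta)\,\mu(d\lambda)$$
as the ball $B$ centred at $k$ shrinks.

The wave is regular for all but finitely many $\theta\in[0,2\pi]$. By the coarea formula, its nodal volume averaged over $\theta$ is $|k||A|/\pi$. Hence $|k|=\kappa:=\pi c/|A|$ on $\operatorname{supp}\mu$, and $\mathbb E|\nabla f(0)|^2=\kappa^2>0$.

Thus $|\nabla f(0)|$ has the law of $\kappa(\sum_{i=1}^d\alpha_iZ_i^2)^{1/2}$, where the $Z_i$ are independent standard Gaussians, $\alpha_i>0$ and $\sum\alpha_i=1$. Since $d\ge2$, strict concavity of the square root gives
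$$\mathbb E|\nabla f(0)|>\kappa\sum_i\alpha_i\,\mathbb E|Z_i|=\kappa\sqrt{2/\pi}.$$
The Kac–Rice formula for the mean [8, Chapter 6] states that $\mathbb EV(f)=|A|\,\mathbb E|\nabla f(0)|/\sqrt{2\pi}$. Therefore $c>\kappa|A|/\pi=c$, a contradiction. ∎
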